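\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ee}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Block}{\mathrm{Block}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Gowers' finite $c_0$ theorem from Ramsey's theorem]{The finite version of Gowers' $c_0$ theorem from Ramsey's theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the finite version of Gowers' $c_0$ theorem that quotes no partition result other than the classical theorem of Ramsey. It covers the positive, the signed and the multidimensional forms, and bounds all of them in Grzegorczyk's class $\cE^6$. The bounds of Tyros lie in $\cE^7$ and, in higher dimensions, in $\cE^9$.
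\end{abstract}

\maketitle

\section{Introduction}

Gowers \cite{G} derived the oscillation stability of $c_0$ from partition theorems for finitely supported integer valued functions. Their finite forms follow by compactness, which gives no bounds. Ojeda-Aristizabal \cite{O} proved the positive finite form with bounds of Ackermann type, and Tyros \cite{Ty} proved both the positive and the signed form with primitive recursive bounds. The purpose of this note is to obtain Tyros' theorems directly from Ramsey's theorem.

We begin with the notation. Write $[n]=\{1,\dots,n\}$ and regard functions on $[n]$ as words of length $n$. Let $X_{[k]}(n)=\{0,\dots,k\}^n$, and let $X_k(n)$ consist of those of its words in which the letter $k$ occurs. The map $T$ moves every nonzero letter of a word one step towards $0$. The support $\supp(f)$ is the set of positions of the nonzero letters of $f$. Nonzero words $f_1,\dots,f_m$ form a \emph{block sequence} if $\max\supp(f_i)<\min\supp(f_{i+1})$ for all $i<m$. A block sequence $\bF=(f_i)_{i=1}^m$ in $X_k(n)$ generates the positive subspace
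\[
\langle\bF\rangle_k=\Big\{\sum_{i=1}^mT^{\ee_i}(f_i):\ \ee_1,\dots,\ee_m\in\{0,\dots,k\},\ \min_i\ee_i=0\Big\}.
\]
Since $T^k(f_i)=0$, taking $\ee_i=k$ amounts to omitting the $i$th summand.

\begin{thm}\label{positive}
For all positive integers $k,m,r$ there is a least positive integer $\mathrm{G}(k,m,r)$ such that, whenever $n\geq\mathrm{G}(k,m,r)$ and $X_k(n)$ is $r$-colored, $\langle\bF\rangle_k$ is monochromatic for some block sequence $\bF$ of length $m$ in $X_k(n)$.

The function $\mathrm{G}$ is dominated by a primitive recursive function of the class $\cE^6$.
\end{thm}

This is \cite[Theorem 1]{Ty}, with $\cE^6$ in place of $\cE^7$. We keep two of Tyros' ideas: the induction on $k$ through a subspace on which the color is insensitive to the letter $1$, and the use of blocks shaped like the pyramid $1\,2\cdots k\cdots2\,1$. We dispense with the Ramsey theoretic core of his proof, the canonization of the coloring by types through the finite Milliken--Taylor theorem. That theorem also underlies \cite{O} and the extension of Tyros' argument in \cite{BK}. It is itself reached in several stages: the disjoint unions theorem, the finite Hindman theorem, and a diagonal construction repeated for each dimension. None of these is used or reproved on the way to Theorem \ref{positive}.

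Instead we vary the \emph{widths} of the steps of the pyramids. By Ramsey's theorem the coloring may be assumed to ignore zeros. A pyramid that has been lowered to height $1$ then looks like an extension of the bottom step of its neighbor. For instance, with exponents denoting repetition, the words
\[
1^\alpha\,2^\beta\,1^\gamma\,0\cdots0\,1^\delta\qquad\text{and}\qquad 1^\alpha\,2^\beta\,1^{\gamma+\delta}\,0\cdots0
\]
have the same color. So it suffices to find widths for which adding the width of a peak to another step gives the same color as discarding it. This problem involves neither $T$ nor the order of the blocks, and an induction of a few lines solves it (Lemma \ref{merging}). The inductive step is the substitution from Shelah's proof of the Hales--Jewett theorem \cite{Sh}.

For the signed form, let $X_{[\pm k]}(n)=\{-k,\dots,k\}^n$, and let $X_{\pm k}(n)$ consist of those of its words in which $k$ or $-k$ occurs. For a block sequence $\bF$ in $X_{\pm k}(n)$, the set $\langle\bF\rangle_{\pm k}$ is defined like $\langle\bF\rangle_k$, except that each summand may carry either sign. Given a coloring of $X_{\pm k}(n)$, a set is \emph{approximately monochromatic} if all its elements are within distance $1$ of one and the same color class, in the supremum metric.

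\begin{thm}\label{signed}
For all positive integers $k,m,r$ there is a least positive integer $\mathrm{G}_\pm(k,m,r)$ such that, whenever $n\geq\mathrm{G}_\pm(k,m,r)$ and $X_{\pm k}(n)$ is $r$-colored, $\langle\bF\rangle_{\pm k}$ is approximately monochromatic for some block sequence $\bF$ of length $m$ in $X_{\pm k}(n)$.

The function $\mathrm{G}_\pm$ is dominated by a primitive recursive function of the class $\cE^6$.
\end{thm}

We deduce Theorem \ref{signed} from Theorem \ref{positive} with the alternating pyramids of \cite{Ty}, which were inspired by Kanellopoulos \cite{K}. Here too Ramsey's theorem is enough. Section \ref{sec_multi} shows that the same proofs, run over a larger alphabet, give the multidimensional versions.

\section{Background Material}

\subsection{Grzegorczyk's hierarchy}
We need only the following standard facts (see \cite{Ro}). The classes $\cE^3\subset\cE^4\subset\cdots$ consist of primitive recursive functions, contain the arithmetic operations and exponentiation, and are closed under composition. For $p\geq3$, a function defined by one primitive recursion from functions in $\cE^p$ lies in $\cE^{p+1}$.

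\subsection{Ramsey's Theorem}
The one combinatorial result that we quote is Ramsey's theorem \cite{Ra}, with the tower bound of Erd\H{o}s and Rado \cite{ER}.

\begin{thm}\label{ramsey}
There is a function $R\in\cE^4$ such that, for all positive integers $d\leq m$ and $r$, every $r$-coloring of the $d$-element subsets of a set of size at least $R(d,m,r)$ is constant on the $d$-element subsets of some $m$-element set.
\end{thm}

We use it in a form for words, which appears in \cite{LR} and \cite[Section 2.1]{KS}. A \emph{run} of a word is a maximal interval on which it is constant. The \emph{pattern} of a word is obtained by shrinking each run to one letter; thus $001110$ has pattern $010$. Given a partition of $[n]$ into nonempty intervals $I_1<\dots<I_\ell$, the \emph{stretch} of a word $y$ of length $\ell$ is the word of length $n$ that equals $y(i)$ on $I_i$. For $\ell\geq3$ put
\[
S(a,\ell,r)=R\big(\ell-2,\ell-1,r^{a^{\ell-1}}\big)+1.
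\]

\begin{lem}\label{patterns}
Let $A$ be an alphabet with $a$ letters, $\ell\geq3$ and $n\geq S(a,\ell,r)$. For every $r$-coloring of $A^n$ there is a partition of $[n]$ into $\ell$ intervals such that the color of the stretch of $y\in A^\ell$ depends only on the pattern of $y$.
\end{lem}

\begin{proof}
Any $\ell-2$ of the $n-1$ gaps between consecutive positions cut $[n]$ into $\ell-1$ intervals. Color such a set of gaps by the list of the colors of the resulting stretches of all $w\in A^{\ell-1}$. Theorem \ref{ramsey} gives a homogeneous set of $\ell-1$ gaps, and we cut $[n]$ at these.

If $y\in A^\ell$ arises from $w\in A^{\ell-1}$ by doubling a letter, then its stretch is the stretch of $w$ along $\ell-2$ of the chosen gaps. Its color therefore does not depend on which letter was doubled. So we may shorten a run of $y$ of length at least $2$ by one letter, and lengthen the last run by one letter, without changing the color. Such moves take $y$ to its pattern followed by copies of its last letter.
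\end{proof}

Suppose that $A$ has a distinguished letter $0$. A coloring of $A^N$ is \emph{spreading} if any two words that agree after the deletion of their zeros have the same color.

\begin{cor}\label{spreading}
Let $n\geq S(a,2N+1,r)$ and let $c$ be an $r$-coloring of $A^n$. There are nonempty intervals $J_1<\dots<J_N$ in $[n]$ such that $c\circ E$ is a spreading coloring of $A^N$, where $E(x)$ equals $x(i)$ on $J_i$ and $0$ elsewhere.
\end{cor}

\begin{proof}
Apply Lemma \ref{patterns} with $\ell=2N+1$, and let $E(x)$ be the stretch of the word $0\,x(1)\,0\,x(2)\,0\cdots0\,x(N)\,0$. The pattern of this word is determined by the sequence of nonzero letters of $x$.
\end{proof}

On integer valued words $E$ is a linear isometry that commutes with $T$ and preserves block sequences. This will allow us to replace $c$ by $c\circ E$. When we do so, a coloring given on only a part of $A^n$ is first extended arbitrarily.

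\section{Widths and Insensitivity}

For a word $z$, let $z^{s\to t}$ be the result of replacing every occurrence of the letter $s$ by $t$. Define
\[
P(1,r)=1,\qquad P(q,r)=S\big(q+1,3P(q-1,r),r\big)\quad(q\geq2).
\]
The widths that we are looking for will be the numbers of occurrences of the letters in the word given by the next lemma.

\begin{lem}\label{merging}
For every $r$-coloring $\chi$ of $\{0,\dots,q\}^{P(q,r)}$ there is a word $z$ in this set which contains each of the letters $1,\dots,q$ and satisfies
\[
\chi(z^{s\to t})=\chi(z^{s\to0})\qquad\text{whenever }1\leq s<t\leq q.
\]
\end{lem}

\begin{proof}
For $q=1$ take $z=1$. Let $q\geq2$ and $L=P(q-1,r)$. Apply Lemma \ref{patterns} with $\ell=3L$, and for $x\in\{0,\dots,q\}^L$ let $\Phi(x)$ be the stretch of
\[
0\,x(1)\,q\ \ 0\,x(2)\,q\ \cdots\ 0\,x(L)\,q.
\]
Replacing $00q$ by $0qq$ does not alter the pattern. Hence $\chi(\Phi(x))$ is unchanged when some zeros of $x$ are replaced by $q$.

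Now let $x$ be given by the inductive hypothesis for the restriction of $\chi\circ\Phi$ to $\{0,\dots,q-1\}^L$, and put $z=\Phi(x)$. This word contains $1,\dots,q$. For $1\leq s<t\leq q$ we have $z^{s\to t}=\Phi(x^{s\to t})$ and $z^{s\to0}=\Phi(x^{s\to0})$. These two words have the same color, by the choice of $x$ if $t<q$ and by the previous paragraph if $t=q$.
\end{proof}

For a block sequence $\bF=(f_i)_{i=1}^M$ in $X_k(n)$ and $g\in X_{[k]}(M)$, write
\[
\bF(g)=\sum_{i=1}^MT^{k-g(i)}(f_i).
\]
Thus $g(i)$ is the height to which $f_i$ is lowered. The map $g\mapsto\bF(g)$ takes $X_k(M)$ onto $\langle\bF\rangle_k$, commutes with $T$ and with disjointly supported sums, and preserves block sequences. Put
\begin{equation}\label{eqK}
K(k,M,r)=S(k+1,2N+1,r),\quad\text{where }N=P\big((2k-1)M,\,r^{(k+1)^M}\big).
\end{equation}

\begin{lem}\label{insensitive}
Let $n\geq K(k,M,r)$ and let $c$ be an $r$-coloring of $X_k(n)$. There is a block sequence $\bF$ of length $M$ in $X_k(n)$ such that, for $g\in X_k(M)$, the color of $\bF(g)$ depends only on $T(g)$ if $k\geq2$, and only on $\max\supp(g)$ if $k=1$.
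\end{lem}

\begin{proof}
By Corollary \ref{spreading} we may assume that $c$ is a spreading coloring of $X_{[k]}(N)$, with $N$ as in \eqref{eqK}.

Call the $q=(2k-1)M$ pairs $(i,p)$ with $i\in[M]$ and $-k<p<k$ \emph{steps}, and arrange them from left to right in lexicographic order. Label them by $1,\dots,q$ in such a way that the \emph{peak} $(i,0)$ has label $i$. For $g\in X_{[k]}(M)$ and $z\in\{0,\dots,q\}^N$, form a word $W(g,z)\in X_{[k]}(N)$ as follows. Give each step a width equal to the number of occurrences of its label in $z$, fill the step $(i,p)$ with the letter $\max(g(i)-|p|,0)$, concatenate the steps from left to right, and append zeros up to length $N$. Passing from $z$ to $z^{s\to t}$ transfers the width of the step labeled $s$ to the step labeled $t$, and passing to $z^{s\to0}$ discards it.

Let $z$ be given by Lemma \ref{merging} for the coloring
\[
\chi(z)=\big(c(W(g,z))\big)_{g\in X_{[k]}(M)},
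\]
which has at most $r^{(k+1)^M}$ colors. Put $f_i=W(ke_i,z)$, where $e_i$ is the $i$th unit vector. All the widths are positive, so $\bF=(f_i)_{i=1}^M$ is a block sequence in $X_k(N)$, and $\bF(g)=W(g,z)$ for every $g$.

Suppose that $g(i)=1$, that $j$ is the point of $\supp(g)$ immediately before or after $i$, and that $g(j)\geq2$ or $j>i$. We claim that $\bF(g)$ and $\bF(g-e_i)$ have the same color. Let $t$ be the label of the step $(j,g(j)-1)$ if $j<i$, and of the step $(j,1-g(j))$ if $j>i$. Then $t>i$, since $t>M$ when $g(j)\geq2$ and $t=j>i$ otherwise. We have
\begin{equation}\label{chain}
c\big(W(g,z)\big)=c\big(W(g,z^{i\to t})\big)=c\big(W(g,z^{i\to0})\big)=c\big(W(g-e_i,z)\big).
\end{equation}
Indeed, the steps labeled $i$ and $t$ are both filled with $1$ and all steps between them with $0$, so the first two words agree after the deletion of zeros. So do the last two, because replacing $g$ by $g-e_i$ just refills the peak $(i,0)$ with zeros. The middle equality holds by the choice of $z$. This proves the claim.

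Let $g\in X_k(M)$. If $k=1$, the claim lets us erase the $1$'s of $g$ from the left until only the last one remains. If $k\geq2$, then as long as $g$ contains a $1$, some $1$ is adjacent in the support to a larger letter and can be erased. So all the $1$'s can be erased, and the remaining word is determined by $T(g)$.
\end{proof}

\section{Proof of Theorem \ref{positive}}\label{sec_positive}

Fix $m$ and $r$, and define
\begin{equation}\label{eqn}
n_0=rm,\qquad n_k=K(k,n_{k-1},r)\quad(k\geq1).
\end{equation}
We show by induction on $k\geq1$ that every $n\geq n_k$ has the required property. Given an $r$-coloring $c$ of $X_k(n)$, take $\bF=(f_i)_{i=1}^M$ from Lemma \ref{insensitive} with $M=n_{k-1}$.

If $k=1$, every nonempty sum of distinct terms of $\bF$ has the color of its last term. Among the $rm$ terms there are $m$ of one color, and they form the desired sequence.

If $k\geq2$, there is an $r$-coloring $c'$ of $X_{k-1}(M)$ with $c(\bF(g))=c'(T(g))$ for all $g\in X_k(M)$. By induction, $c'$ is constant on $\langle\bH\rangle_{k-1}$ for some block sequence $\bH=(h_i)_{i=1}^m$ in $X_{k-1}(M)$. Add $1$ to every nonzero letter of $h_i$ to get $h_i'\in X_k(M)$. Then $(\bF(h_i'))_{i=1}^m$ is a block sequence in $X_k(n)$, and whenever $\min_i\ee_i=0$ we have
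\[
c\Big(\sum_iT^{\ee_i}\big(\bF(h_i')\big)\Big)=c\Big(\bF\Big(\sum_iT^{\ee_i}(h_i')\Big)\Big)=c'\Big(\sum_iT^{\ee_i}(h_i)\Big).
\]
The last sum lies in $\langle\bH\rangle_{k-1}$, so this color does not depend on the $\ee_i$.

As for the bound, $S$ belongs to $\cE^4$. One recursion defines $P$ from $S$, so $P$ and $K$ belong to $\cE^5$. One more recursion, \eqref{eqn}, shows that $(k,m,r)\mapsto n_k$ belongs to $\cE^6$.\qed

\section{Proof of Theorem \ref{signed}}\label{sec_signed}

Let $M=n_k$ be as in \eqref{eqn}, let $N=2kM$, and let $n\geq S(2k+1,2N+1,r)$. This bound is an $\cE^6$ function of $k,m,r$. By Corollary \ref{spreading} it is enough to treat a spreading $r$-coloring $c$ of $X_{[\pm k]}(N)$.

For $0\leq a\leq k$ define two words of length $2k$, with positions $-k<p\leq k$, by
\[
w_a(p)=(-1)^p\max(a-|p|,0),\qquad w_a'(p)=(-1)^{p-1}\max(a-|p-1|,0),
\]
and put $w_{-a}=-w_a$. The formulas show that $w_a'$ is within distance $1$ of $w_{-a}$, and that it arises from $w_a$ by moving the final zero to the front.

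For $g\in X_{[\pm k]}(M)$ let $Z(g)$ be the concatenation $w_{g(1)}\cdots w_{g(M)}$. Let $Z'(g)$ be the same concatenation with $w'_{|g(i)|}$ in place of $w_{g(i)}$ whenever $g(i)<0$. Then $Z'(g)$ is within distance $1$ of $Z(g)$, and it agrees with $Z(|g|)$ after the deletion of zeros.

By Section \ref{sec_positive}, there is a block sequence $\bH=(h_i)_{i=1}^m$ in $X_k(M)$ such that $c\circ Z$ takes a single value $c_0$ on $\langle\bH\rangle_k$. Put $\bF=(Z(h_i))_{i=1}^m$, a block sequence in $X_{\pm k}(N)$. The map $Z$ commutes with $T$, with negation and with disjointly supported sums. Hence every element of $\langle\bF\rangle_{\pm k}$ equals $Z(g)$ for some $g\in\langle\bH\rangle_{\pm k}$. Since $|g|\in\langle\bH\rangle_k$ and $c$ is spreading, the word $Z'(g)\in X_{\pm k}(N)$ has color $c(Z(|g|))=c_0$. So $\langle\bF\rangle_{\pm k}$ is approximately monochromatic.\qed

\section{Multidimensional Versions}\label{sec_multi}

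Let $\Block_k^d(n)$ be the set of block sequences of length $d$ in $X_k(n)$, and $\Block_k^d(\bF)$ the set of those whose terms lie in $\langle\bF\rangle_k$. Define $\Block_{\pm k}^d(n)$ and $\Block_{\pm k}^d(\bF)$ likewise. The distance between two sequences is the largest distance between corresponding terms. The next two theorems are proved in \cite{Ty} with bounds in $\cE^9$.

\begin{thm}\label{multi_positive}
There is a function $B\in\cE^6$ with the following property. If $k,d,m,r$ are positive integers, $d\leq m$, $n\geq B(k,d,m,r)$ and $\Block_k^d(n)$ is $r$-colored, then $\Block_k^d(\bF)$ is monochromatic for some $\bF\in\Block_k^m(n)$.
\end{thm}

\begin{thm}\label{multi_signed}
There is a function $B_\pm\in\cE^6$ with the following property. If $k,d,m,r$ are positive integers, $d\leq m$, $n\geq B_\pm(k,d,m,r)$ and $\Block_{\pm k}^d(n)$ is $r$-colored, then $\Block_{\pm k}^d(\bF)$ is approximately monochromatic for some $\bF\in\Block_{\pm k}^m(n)$.
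\end{thm}

No induction on $d$ is needed. We read a $d$-tuple $\bg$ of words of equal length as one word whose letters are $d$-tuples, the distinguished letter being $(0,\dots,0)$. All the maps defined above act on $\bg$ term by term. Each of $E$, $\bF(\cdot)$, $Z$ and $Z'$ replaces the letters of a word by pieces that occupy fixed successive intervals, a piece being zero exactly when the letter is. Hence, under each of these maps, the image of a tuple is a block sequence if and only if the tuple is one.

\subsection{Proof of Theorem \ref{multi_positive}}
Let $A=\{0,\dots,k\}^d$, and define $K_d$ by \eqref{eqK} with both occurrences of $k+1$ replaced by $|A|=(k+1)^d$. Follow the proof of Lemma \ref{insensitive}, making $c$ spreading on $A^N$ and letting $\chi(z)$ list the colors of $W(\bg,z)$ for all $\bg\in A^M$.

If $\bg\in\Block_k^d(M)$ and $i,j$ are consecutive points of the support of one term of $\bg$, then the other terms vanish at $i$, at $j$ and between them. So the steps labeled $i$ and $t$ are again filled with the same letter of $A$, and the steps between them with the zero letter. Thus \eqref{chain} remains valid, with $e_i$ subtracted from that one term, and we may erase $1$'s in each term in turn. It follows that the color of $\bF(\bg)$ depends only on $T(\bg)$ if $k\geq2$, and only on the set of the maxima of the $d$ supports if $k=1$.

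Now argue as in Section \ref{sec_positive}, with $n_0=R(d,m,r)$ and $n_k=K_d(k,n_{k-1},r)$. For $k=1$ we have obtained a coloring of the $d$-element subsets of $[n_0]$, and we keep the terms of $\bF$ indexed by a homogeneous set of size $m$. For $k\geq2$ we have obtained a coloring $c'$ of $\Block_{k-1}^d(n_{k-1})$, which by induction is constant on some $\Block_{k-1}^d(\bH)$ with $\bH$ of length $m$. Lift $\bH$ to $\bH'=(h_i')_{i=1}^m$ as before. Since $T$ maps $\Block_k^d(\bH')$ into $\Block_{k-1}^d(\bH)$, the sequence $(\bF(h_i'))_{i=1}^m$ is as required. Finally, $K_d(k,M,r)$ is an $\cE^5$ function of all four variables, so $B(k,d,m,r)=n_k$ is in $\cE^6$.\qed

\subsection{Proof of Theorem \ref{multi_signed}}
Put $M=B(k,d,m,r)$, $N=2kM$ and
\[
B_\pm(k,d,m,r)=S\big((2k+1)^d,2N+1,r\big).
\]
By Corollary \ref{spreading} we may assume that the coloring $c$ is spreading on $A^N$, where $A=\{-k,\dots,k\}^d$. Theorem \ref{multi_positive} gives $\bH\in\Block_k^m(M)$ such that $c\circ Z$ takes a single value $c_0$ on $\Block_k^d(\bH)$. Let $\bF=Z(\bH)$. Every member of $\Block_{\pm k}^d(\bF)$ equals $Z(\bg)$ for some $\bg\in\Block_{\pm k}^d(\bH)$, and then $|\bg|\in\Block_k^d(\bH)$. The sequence $Z'(\bg)\in\Block_{\pm k}^d(N)$ is within distance $1$ of $Z(\bg)$. At each position at most one term of $\bg$ is nonzero, so $Z'(\bg)$ and $Z(|\bg|)$, as words over $A$, agree after the deletion of zeros. Hence $c(Z'(\bg))=c_0$.\qed

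\section{Concluding Remarks}

For each fixed $k$ all the bounds above lie in $\cE^5$, since the last recursion becomes a fixed number of compositions. In particular the finite Milliken--Taylor theorem, which is the case $k=1$ of Theorem \ref{multi_positive}, comes out with a bound in $\cE^5$. For $k=d=1$ a better bound, in $\cE^4$, follows from Taylor's work \cite{Ta}.

The letters $1,\dots,q$ of the word $z$ in Lemma \ref{merging} are interlaced, and for $q\geq3$ this cannot be avoided. To see this, color a word according to whether some nonzero letter occurs on both sides of a different nonzero letter. If the letters $1,\dots,q$ occupied successive sets of positions in $z$, in whatever order, and $s<t$ were the two outermost ones, then $z^{s\to t}$ and $z^{s\to0}$ would have different colors. The interlacing does no harm because Lemma \ref{insensitive} uses only the number of occurrences of each letter. The same passage to cardinalities is familiar from the deduction of the finite Hindman theorem from the disjoint unions theorem.

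\begin{thebibliography}{99}

\bibitem{BK} D. Barto\v{s}ov\'a and A. Kwiatkowska, \emph{Gowers' Ramsey theorem with multiple operations and dynamics of the homeomorphism group of the Lelek fan}, J. Combin. Theory Ser. A 150 (2017); arXiv:1411.5134.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) 2 (1952), 417--439.

\bibitem{G} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.

\bibitem{KS} N. Kam\v{c}ev and C. Spiegel, \emph{Another note on intervals in the Hales--Jewett theorem}, arXiv:1811.04628.

\bibitem{K} V. Kanellopoulos, \emph{A proof of W. T. Gowers' $c_0$ theorem}, Proc. Amer. Math. Soc. 132 (2004), 3231--3242.

\bibitem{LR} I. Leader and E. R\"aty, \emph{A note on intervals in the Hales--Jewett theorem}, Electron. J. Combin. 25 (2018), Paper 3.15.

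\bibitem{O} D. Ojeda-Aristizabal, \emph{Finite forms of Gowers' theorem on the oscillation stability of $c_0$}, Combinatorica 37 (2017); arXiv:1312.4639.

\bibitem{Ra} F. P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) 30 (1930), 264--286.

\bibitem{Ro} H. E. Rose, \emph{Subrecursion: Functions and Hierarchies}, Oxford Logic Guides 9, Oxford University Press, 1984.

\bibitem{Sh} S. Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. 1 (1988), 683--697.

\bibitem{Ta} A. D. Taylor, \emph{Bounds for the disjoint unions theorem}, J. Combin. Theory Ser. A 30 (1981), 339--344.

\bibitem{Ty} K. Tyros, \emph{Primitive recursive bounds for the finite version of Gowers' $c_0$ theorem}, Mathematika 61 (2015); arXiv:1401.8073.

\end{thebibliography}

\end{document}
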